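# Exactly fair bits from hidden Markov sources, at the entropy rate and in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou and Bruck showed how to convert the state sequence of an unknown finite Markov chain into exactly fair independent bits, in expected linear time and at the entropy rate. We prove that the states need not be observed. Given only a bound $k$ on the number of states, one deterministic algorithm does the same for every hidden Markov source, in worst-case linear time. For $N$ symbols from an alphabet of size $m$, the minimax entropy loss of exact extraction is $\Theta(mk^2\log N)$ as $N\to\infty$. We also give a polynomial-time algorithm whose infinite output is exactly fair and whose expected output length is always within $O(\log N)$ of the entropy.

## 1. Introduction

### Definitions

Let $\Sigma=\{0,\dots,m-1\}$ with $m\ge2$. A *source* is the law $P$ of a random sequence $X_1X_2\cdots$ over $\Sigma$. Write $X^N=X_1\cdots X_N$ and $P(w)=\Pr[X^{|w|}=w]$. Logarithms are binary.

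A map $f:\Sigma^N\to\{0,1\}^*$ is **exact** for $P$ if
$$\Pr[f(X^N)=y]=\Pr[f(X^N)=y']\qquad\text{whenever }|y|=|y'|.$$
This is the definition used in [1]. The **loss** of $f$ is $H(X^N)-\mathbb E|f(X^N)|$. An algorithm is *streaming* if its output on $w$ is a prefix of its output on every extension of $w$.

For $k\times k$ matrices $(A_a)_{a\in\Sigma}$, put $A_w=A_{w_1}\cdots A_{w_n}$. We use two classes of sources.

- $\mathcal H_k$ is the class of **hidden Markov sources** with at most $k$ states. In state $i$, the source emits $a$ and moves to $j$ with probability $A_a(i,j)$. Only the emitted letters are seen. Thus $P(w)=\alpha A_w\mathbf 1$, where $\alpha$ is an arbitrary initial distribution.
- $\mathcal D_k\supseteq\mathcal H_k$ is the class of sources with $P(w)=\alpha A_w\beta$ for some complex $k\times k$ matrices $A_a$, row vector $\alpha$ and column vector $\beta$.

The class $\mathcal H_k$ contains every $k$-state Markov chain, every function of such a chain, and every observation of such a chain through memoryless noise. The class $\mathcal D_{q^2}$ also contains the outcome sequences of a $q$-level quantum system measured repeatedly with a fixed instrument. We assume neither stationarity nor ergodicity. Throughout,
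$$d=(m-1)k^2.$$
Implied constants may depend on $m$ and $k$ unless stated otherwise.

### Previous results

Von Neumann [2] extracted exact bits from an unknown i.i.d. source, and Elias [3] attained the entropy rate. Blum [4] handled observed Markov chains in expected linear time. The main theorem of Zhou and Bruck [1] combines exactness, expected linear time and the entropy rate for arbitrary observed Markov chains; see also [5].

Seroussi and Weinberger [6] determined the optimal loss for Markov sources of known order with positive transition probabilities. It is $\frac K2\log N+O(1)$, where $K$ is the number of parameters. When the order is unknown, their output is only approximately uniform.

For sources with unobserved states, the known guarantees are approximate. These include results for stationary sources [7, 8], small-space sources [9, 10] and hidden Markov sources [11]. I know of no earlier exact extractor of positive rate for $\mathcal H_k$, even for $k=2$.

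The exact methods above group together words that are equiprobable under every source in the class. For $\mathcal H_k$ with $k\ge2$, no two distinct words of the same length have this property (Section 2), so a different mechanism is needed.

### New results

The first theorem strengthens the main theorem of [1]. It removes the hypothesis that the states are observed, and its time bound holds for every input.

**Theorem 1.** For all $m\ge2$ and $k\ge1$ there is a deterministic streaming algorithm $F$ with the following properties.

1. It processes every input of length $N$ in $O(N)$ steps on a RAM with $O(\log N)$-bit words.
2. For every $N$, it is exact for every $P\in\mathcal D_k$. The output is uniform even given the input positions at which its bits were emitted.
3. Uniformly over $P\in\mathcal D_k$, its loss is
$$O\!\left(\frac{N\log\log N}{(\log N)^{1/(d+2)}}\right)=o(N).$$
Moreover, $|F(X^N)|=-\log P(X^N)-o(N)$ almost surely.

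In particular, $\mathbb E|F(X^N)|/N$ tends to the entropy rate whenever that rate exists. No exact extractor can have a higher rate.

Next, let $R_N(m,k)$ be the minimum, over maps on $\Sigma^N$ that are exact for all of $\mathcal H_k$, of the worst-case loss over $\mathcal H_k$.

**Theorem 2.** For fixed $m$ and $k$,
$$\frac d4\log N-O(\log\log N)\ \le\ R_N(m,k)\ \le\ (d+2)\log N+O(\log\log N).$$
More precisely, for all $m,k,N$ there is a map that is exact for all of $\mathcal D_k$ and has loss at most
$$(d+2)\log(N+1)+\log\log(N+1)+C_0\log(mk),\tag{1}$$
where $C_0$ is an absolute constant.

Logarithmic loss is attainable in polynomial time under the classical requirement that the infinite output stream be exactly fair.

**Theorem 3.** For fixed $m$ and $k$ there is a deterministic polynomial-time streaming algorithm $G$ such that, for every $P\in\mathcal D_k$ and every $N$,
$$\mathbb E|G(X^N)|\ \ge\ H(X^N)-(d+1)\log(N+1)-\log(k^2\log m).$$
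If $-\log P(X^N)/\log N\to\infty$ in probability, then the output is almost surely infinite, and its bits are exactly fair and independent.

The last hypothesis holds for every stationary ergodic source of positive entropy rate. Unlike Theorem 1, Theorem 3 does not assert uniformity conditional on the output length at time $N$.

Finally, a bound on the number of states is necessary. The threshold for sublinear loss is $k=N^{1/2+o(1)}$.

**Theorem 4.**

1. If $N<2k$, every map on $\Sigma^N$ that is exact for all of $\mathcal H_k$ always outputs the empty string. This threshold is sharp when $m\ge2k$.
2. Fix $m$ and let $k$ grow with $N$. If $k=o(\sqrt{N/\log N})$, then $R_N(m,k)=o(N)$. If $k\ge N^{1/2+\delta}$ for a fixed $\delta>0$, then $R_N(m,k)=\Omega(N)$, with a constant depending only on $m$ and $\delta$.

The proofs replace equiprobable words by equiprobable *sets* of words. Such sets correspond to polynomial identities of matrices, and the sunflower lemma supplies enough of them.

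## 2. Exactness and matrix identities

Call a formal real combination $\sum_{w\in\Sigma^n}c_w\,w$ an **identity** if $\sum_w c_wA_w=0$ for all complex $k\times k$ matrices $(A_a)_{a\in\Sigma}$.

**Lemma 5.** The following are equivalent:

1. $\sum_w c_w\,w$ is an identity;
2. $\sum_w c_wP(w)=0$ for all $P\in\mathcal D_k$;
3. $\sum_w c_wP(w)=0$ for all $P\in\mathcal H_k$.

*Proof.* Clearly 1 implies 2 and 2 implies 3. Assume 3, and put $g(A)=\sum_w c_wA_w$ and $S=\sum_aA_a$.

Starting the source in each state in turn shows that $g(A)\mathbf 1=0$ whenever the $A_a$ are nonnegative and $S\mathbf 1=\mathbf 1$. These tuples contain a nonempty relatively open subset of the real affine space $\{S\mathbf 1=\mathbf 1\}$. Since $g$ is polynomial, $g(A)\mathbf 1=0$ for all complex tuples with $S\mathbf 1=\mathbf 1$.

Now take any complex tuple, and suppose $Sr=\lambda r$ with $r\ne0$ and $\lambda\ne0$. Choose an invertible $Q$ with $Q\mathbf 1=r$. Applying the preceding paragraph to the matrices $\lambda^{-1}Q^{-1}A_aQ$ gives $\lambda^{-n}Q^{-1}g(A)r=0$. Hence $g(A)=0$ whenever $S$ is invertible and diagonalizable. Such tuples are dense, so $g(A)=0$ always. ∎

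Consequently, $f$ is exact for all of $\mathcal H_k$, or equivalently for all of $\mathcal D_k$, if and only if
$$\sum_{w:\,f(w)=y}A_w\ \text{ depends on $y$ only through }|y|,\quad\text{for every tuple }(A_a).\tag{2}$$

For $A_a=\begin{pmatrix}1&a\\0&m\end{pmatrix}$, the upper right entry of $A_w$ is the integer with base-$m$ digits $w$. So for $k\ge2$, a difference $w-w'$ of distinct words is never an identity. This proves the claim in the introduction.

The next lemma says that being an identity imposes only polynomially many linear conditions. The dimension bound and the device of diagonalizing one generic matrix are classical, going back to Procesi; see [12]. They have also been studied for matrix product states [13]. We give a direct proof because we need bounded integer coordinates.

**Lemma 6.** Let $D_n=k^2(n+1)^d$. There is a map $v:\Sigma^n\to\{0,1,\dots,k^n\}^{D_n}$ such that $\sum_w c_w\,w$ is an identity if and only if $\sum_w c_wv(w)=0$. For fixed $m,k$, it is computable in time polynomial in $n$.

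*Proof.* Form a directed multigraph on $\{1,\dots,k\}$. It has a loop labelled $0$ at every vertex, and an edge $i\to j$ labelled $a$ for all $i,j$ and all $a\ne0$. This gives $d+k$ edges. Assign an indeterminate to each edge, and let $Z_a$ be the matrix of the indeterminates with label $a$. Thus $Z_0$ is a generic diagonal matrix and the other $Z_a$ are generic matrices.

An identity satisfies $\sum_w c_wZ_w=0$. Conversely, this equation gives $\sum_w c_wA_w=0$ whenever $A_0$ is diagonal. By conjugation the same holds whenever $A_0$ is diagonalizable, and by continuity it holds always.

The $(i,j)$ entry of $Z_w$ is a sum over the walks from $i$ to $j$ with label $w$. Each walk contributes the monomial recording its edge multiplicities. Call the following $k$ edges *special*: the loop labelled $0$ at vertex $1$, and the edges $1\to r$ labelled $1$ for $r=2,\dots,k$.

Given $i$, $j$, $n$ and the multiplicities of the $d$ other edges, the special multiplicities are determined. Indeed, flow conservation at $r$ determines that of the special edge $1\to r$, and the total length then determines that of the special loop. So the monomials that can occur in each entry are indexed by a subset of $\{0,\dots,n\}^d$.

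Let $v(w)$ list the coefficients of these monomials in all $k^2$ entries, padded with zeros. Each coefficient counts at most $k^n$ walks. All of them can be computed by dynamic programming along $w$. ∎

## 3. The block extractor

For $f:\Sigma^n\to\{0,1\}^*$, define the Kraft sum
$$K(f)=\sum_{w\in\Sigma^n}2^{-|f(w)|}.$$
By a standard source-coding argument, this one number controls the loss for all sources at once.

**Lemma 7.** For every source and every $f$, the loss is at most $\log K(f)$. For $s\ge0$,
$$\Pr\big[\,|f(X^n)|\le-\log P(X^n)-\log K(f)-s\,\big]\le2^{-s}.$$
If $f$ is exact for $P$, then $|f(w)|\le-\log P(w)$ for all $w$, so the loss is nonnegative.

*Proof.* The variable $2^{-|f(X^n)|}/P(X^n)$ has expectation at most $K(f)$. Jensen's inequality gives the first claim, and Markov's inequality gives the second. Exactness gives $P(w)\le\Pr[f(X^n)=f(w)]\le2^{-|f(w)|}$. ∎

A *sunflower with $r$ petals* is a family of $r$ distinct sets whose pairwise intersections all equal one set, called the kernel. We use two published bounds.

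**Sunflower lemma.** Let $r,t\ge2$. Every family of at least $(\gamma r)^t$ distinct $t$-element sets contains a sunflower with $r$ petals, for either of the following values of $\gamma$:

- $\gamma=t$ (Erdős and Rado [14]);
- $\gamma=C\log t$ with an absolute constant $C\geq 4$ (Bell, Chueluecha and Warnke [15], building on work of Alweiss, Lovett, Wu and Zhang and of Rao).

Fix $n\ge1$ and either value of $\gamma$, with
$$t=\lceil nD_n\log(2mk)\rceil,\qquad T=2t\gamma.$$
For $B\subseteq\Sigma^n$, write $v(B)=\sum_{w\in B}v(w)$. The use of sunflowers to find disjoint sets with equal sums goes back to Erdős and Sárközy [16].

**Lemma 8.** If $r\ge2$ and $W\subseteq\Sigma^n$ has $|W|\ge Tr$, then $W$ contains pairwise disjoint nonempty sets $B_1,\dots,B_r$ with $v(B_1)=\dots=v(B_r)$.

*Proof.* Every coordinate of $v(B)$ is an integer in $[0,(mk)^n]$. So $v(B)$ takes at most $(2mk)^{nD_n}\le2^t$ values. The number of $t$-element subsets of $W$ is at least $(|W|/t)^t\ge(2\gamma r)^t$. Hence at least $(\gamma r)^t$ of them have the same sum, and these contain a sunflower with $r$ petals.

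Remove the kernel from each member of the sunflower. The resulting sets are disjoint and have equal sums. They are nonempty because the members are distinct and have the same size. ∎

**Proposition 9.** There is a map $f_n:\Sigma^n\to\{0,1\}^*$ satisfying (2) with
$$K(f_n)\le2T(n\log m+1).$$

*Proof.* Initially all words are unassigned. For $\ell=\lfloor n\log m\rfloor,\dots,2,1$ in decreasing order, repeat the following round while at least $T2^\ell$ words are unassigned:

> Use Lemma 8 to find $2^\ell$ disjoint nonempty sets of unassigned words with equal sums. Index them by $y\in\{0,1\}^\ell$, and assign the output $y$ to all words in the set with index $y$.

At the end, assign the empty string to the remaining words.

Each round of stage $\ell$ adds the same vector to $v(f_n^{-1}(y))$ for all $y$ of length $\ell$. So (2) holds by Lemma 6.

When stage $\ell$ begins, fewer than $T2^{\ell+1}$ words are unassigned. For the first stage this holds because $m^n<2^{\ell+1}$. For the later stages, including the final assignment $\ell=0$, it is the stopping rule of the preceding stage. Hence each output length contributes less than $2T$ to $K(f_n)$. ∎

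**Proof of the upper bound in Theorem 2.** Take $n=N$ and $\gamma=C\log t$. Then
$$t\le2k^2\log(2mk)\,(N+1)^{d+1},\qquad K(f_N)\le4C\,t\log t\cdot(N+1)\log m.$$
The first inequality gives $\log\log t\le\log\log(N+1)+O(\log(mk))$, with an absolute constant. So $\log K(f_N)$ is at most (1), and Lemma 7 applies. ∎

## 4. Linear time: proof of Theorem 1

**Building the tables.** Use Proposition 9 with $n=b$ and $\gamma=t=O(b^{d+1})$.

The Erdős–Rado proof finds a sunflower in time polynomial in the total size of the family. Take a maximal pairwise disjoint subfamily. If it has at least $r$ members, we are done. Otherwise its union has fewer than $tr$ elements and meets every set. Some element then lies in at least a $1/(tr)$ fraction of the sets. Put that element in the kernel, and recurse on those sets with the element deleted.

The construction of $f_b$ has at most $m^b$ rounds, and each round examines at most $m^{bt}$ subsets. Hence there is a constant $c=c(m,k)$ such that a Turing machine writes out the full table of $f_b$, as fixed-width records, in at most $2^{cb^{d+2}}$ steps, and
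$$K(f_b)\le(b+1)^c.\tag{3}$$

**The algorithm.** Work in stages $b=1,2,\dots$, with the table of $f_1$ built in. In stage $b$, cut the input into blocks of length $b$. On completing a block $w$, look up and output $f_b(w)$. For each symbol read, also perform one step of the computation of the table of $f_{b+1}$. Move to stage $b+1$ at the first block boundary at which that table is complete.

The block boundaries do not depend on the input. Stage $b$ lasts at most $2^{c(b+1)^{d+2}}+b$ symbols. It lasts at least $m^{b+1}$ symbols, since the next table has that many entries. So the block length $b(n)$ in use at position $n\geq 2$ satisfies
$$b(n)=\Omega\big((\log n)^{1/(d+2)}\big),\qquad b(n)=O(\log n).\tag{4}$$

**Time.** A block of length $b$ costs $O(b)$ steps for reading, lookup, output and background computation. This proves part 1.

**Exactness.** Let $b_1,\dots,b_s$ be the lengths of the complete blocks in $X^N$, and let $Y_1,\dots,Y_s$ be their outputs. Suppose $P(w)=\alpha A_w\beta$. By (2), we may write $\sum_{w:\,f_b(w)=y}A_w=M_{b,|y|}$. Then
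$$\Pr[Y_1=y_1,\dots,Y_s=y_s]=\alpha\,M_{b_1,|y_1|}\cdots M_{b_s,|y_s|}\,\beta.$$
This depends only on the lengths $|y_1|,\dots,|y_s|$. So, given these lengths, the concatenated output is uniform. This proves part 2. The blocks need not be independent, because (2) is an equality of matrices.

**Loss.** Let $F_N$ be the restriction of $F$ to $\Sigma^N$. Kraft sums multiply over blocks, and the incomplete last block contributes a factor of at most $m^{b(N)}$. By (3) and (4),
$$\log K(F_N)\le c\sum_{j=1}^s\log(b_j+1)+O(\log N).$$
The blocks that start by position $\sqrt N$ contribute $O(\sqrt N)$. All later blocks have length $\Omega((\log N)^{1/(d+2)})$, and $\log(b+1)/b$ is decreasing in $b$. Therefore
$$\log K(F_N)=O\!\left(\frac{N\log\log N}{(\log N)^{1/(d+2)}}\right).$$
Lemma 7 gives the bound on the loss. Its tail bound with deviation $2\log N$, together with the Borel–Cantelli lemma, shows that almost surely
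$$0\le-\log P(X^N)-|F(X^N)|\le\log K(F_N)+2\log N$$
for all large $N$. This proves part 3. ∎

## 5. Lower bounds

Consider a source in $\mathcal H_k$ with a fixed initial state. Let $\Gamma$ be its hidden path, that is, the sequence of the $N$ labelled edges $(i,a,j)$ that it traverses. Let $\tau$ be the vector of edge multiplicities of $\Gamma$.

**Lemma 10.** If $f$ is exact for all of $\mathcal H_k$, then its loss on this source is at least $H(\tau)-H(\Gamma\mid X^N)$.

*Proof.* Treat the entries of the matrices in (2) as indeterminates, and sum the row of the initial state. Comparing coefficients shows that the number of paths with given multiplicities whose label lies in $f^{-1}(y)$ depends on $y$ only through $|y|$.

Hence at least $2^{|f(X^N)|}$ paths from the initial state have the same multiplicities as $\Gamma$. All such paths are equiprobable, so
$$\mathbb E|f(X^N)|\le H(\Gamma\mid\tau)=H(\Gamma)-H(\tau)=H(X^N)+H(\Gamma\mid X^N)-H(\tau).\qquad∎$$

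**Proof of the lower bound in Theorem 2.** We construct a source whose path is almost determined by its output, while $d$ edge counts fluctuate. Let $N$ be large, and put $L=\lceil\sqrt{N\log N}\,\rceil$.

The states are the residues modulo $k$, and the initial state is $0$. Put $u_0=1$ and $u_i=0$ for $i\ne0$. In state $i$ the source acts as follows.

- With probability $1-1/L$, it emits $u_i$ and moves to $i+1$.
- With probability $1/L$, it *jumps*: it emits a uniform letter $a\ne u_i$ and moves to an independent uniform state $j$.

There are exactly $d$ jump edges $(i,a,j)$.

*Step 1: $H(\Gamma\mid X^N)=O(1)$.* Call a jump *bad* if it occurs in the last $k$ steps, or if another jump follows it within $k$ steps. Given $X^N$ and the times and destinations of the bad jumps, we can recover $\Gamma$ from left to right. The current state and the next letter show whether the next step is a jump. After a jump that is not bad, the next $k$ letters contain exactly one $1$, and its position reveals the destination.

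The expected number of bad jumps is at most $k/L+Nk/L^2=O(1/\log N)$. Their list has a prefix-free encoding with $O(\log N)$ bits per jump and one stop bit. Its entropy is therefore $O(1)$.

*Step 2: $H(\tau)\ge\frac d2\log(N/L)-O(1)$.* Cut the path into $J=\lfloor N/L\rfloor$ intervals of length $L$ and a remainder. Condition on the states at times $0,L,\dots,JL$. The pieces of the path are then independent.

Consider one interval, with initial state $s$ and final state $s'$. Let $\xi\in\mathbb Z^d$ count its jump edges. If its jumps are $(i_h,a_h,j_h)$ for $1\le h\le r$, then it ends in state
$$s+L+\sum_h(j_h-i_h-1)\pmod k.$$
Choose a jump edge $(i,a,j)$ with $j-i-1\equiv s'-s-L\pmod k$, and let $e\in\mathbb Z^d$ be its unit vector. For each $\sigma\in\{0,1\}^d$, any path of length $L$ from $s$ with jump counts $e+k\sigma$ ends in $s'$.

Fix $\sigma$ and any ordering of the corresponding $r\le1+kd$ jumps. Requiring each jump to leave from its correct state prescribes only the residue of its time modulo $k$. So there are $\Omega(L^r)$ admissible increasing sequences of jump times. Each gives a path of probability
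$$\big((m-1)kL\big)^{-r}(1-1/L)^{L-r}=\Omega(L^{-r}).$$
Conditioning on the final state $s'$ can only increase these probabilities.

Hence there is a constant $\eta=\eta(m,k)>0$ such that the conditional law of $\xi$ dominates $\eta$ times the uniform law on $e+k\{0,1\}^d$. We may therefore generate the vectors $\xi$ as follows. Mark each interval independently with probability $\eta$. Use the uniform law on marked intervals and the residual law on the others.

Condition further on the marks, and on the jump counts of the unmarked intervals and the remainder. If $J'$ intervals are marked, the total vector of jump counts is a constant plus $k$ times a vector of $d$ independent $\mathrm{Bin}(J',1/2)$ variables. Each of these has largest point mass at most $(J'+1)^{-1/2}$. Since conditioning does not increase entropy and $J'\sim\mathrm{Bin}(J,\eta)$,
$$H(\tau)\ge\frac d2\,\mathbb E\log(J'+1)\ge\frac d2\log J-O(1).$$

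By Lemma 10 and the two steps, $R_N(m,k)\ge\frac d4(\log N-\log\log N)-O(1)$. ∎

**Proof of Theorem 4.** We use the Amitsur–Levitzki theorem [17]; see also [12]. It states that the complex $k\times k$ matrices satisfy no nonzero polynomial identity of degree less than $2k$, and that they satisfy
$$\sum_{\pi\in S_{2k}}\operatorname{sgn}(\pi)\,B_{\pi(1)}\cdots B_{\pi(2k)}=0.$$

*Part 1.* Suppose an exact $f$ takes a nonempty value $y$. Choose $y'\ne y$ of the same length. By (2), $\sum_{f(w)=y}w-\sum_{f(w)=y'}w$ is a nonzero identity of degree $N$. So $N\ge2k$.

Conversely, let $N=2k\le m$. If the $2k$ letters read are distinct, output the parity of their number of inversions. Otherwise output nothing. The displayed identity, applied to each set of $2k$ letters, gives (2). For $k=1$ this is exactly von Neumann's rule.

*Part 2.* The first claim follows from (1). For the second, put $j=\lfloor\log_m(N^{1/2+\delta}/3)\rfloor$.

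A concatenation of i.i.d. blocks with any law on $\Sigma^{2j}$ is a hidden Markov source with at most $3m^j\le k$ states. In the first half of a block, the state stores the letters emitted so far. On emitting the $j$-th letter, the source draws the whole second half from its conditional law. From then on, the state stores only the letters still to be emitted. This uses $\sum_{i=0}^{j-1}m^i+\sum_{i=1}^jm^i\le3m^j$ states.

Given any $w\in\Sigma^N$, pad it and cut it into $\lceil N/(2j)\rceil$ blocks. The uniform law on the blocks that occur gives a source in $\mathcal H_k$ with $P(w)\ge N^{-\lceil N/(2j)\rceil}$. By Lemma 7, every $f$ that is exact for all of $\mathcal H_k$ satisfies
$$|f(w)|\le\Big\lceil\frac N{2j}\Big\rceil\log N=(1+o(1))\frac{N\log m}{1+2\delta}\qquad\text{for all }w.$$
Its loss on the uniform i.i.d. source is therefore $\Omega(N)$. ∎

## 6. Logarithmic loss in polynomial time: proof of Theorem 3

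We route input words down the binary tree of output strings. Each node divides its words evenly between its two children, for all sources at once. A few words are divided fractionally, and these wait at the node for more input.

The rounding step is the linear-dependence method of Beck and Fiala [18] and Bárány and Grinberg [19]. Waiting for more input to resolve a boundary case is as in the interval algorithm of Han and Hoshi [20] for a known source.

### Construction

Let $\varepsilon$ denote the empty string. For each $n\ge0$ and $y\in\{0,1\}^*$, we define a set $S_y^n\subseteq\Sigma^n$ and a function $x_y^n:S_y^n\to[-1,1]$. They are linked by
$$S_\varepsilon^n=\Sigma^n,\qquad S_{y0}^n=\{w:x_y^n(w)=-1\},\qquad S_{y1}^n=\{w:x_y^n(w)=1\}.$$
The words *waiting* at $y$ form the set $W_y^n=\{w\in S_y^n:|x_y^n(w)|<1\}$. We maintain three properties:

- **(a)** $\sum_{w\in S_y^n}x_y^n(w)\,v(w)=0$;
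- **(b)** $|W_y^n|\le D_n$;
- **(c)** $S_y^{n-1}\Sigma\subseteq S_y^n$ for $n\ge1$.

For $n=0$, put $x_\varepsilon^0=0$, so that $S_y^0$ is empty for $y\ne\varepsilon$.

For $n\ge1$, proceed by induction on $|y|$. Property (c) holds at the root. Suppose that $S_y^n$ is defined and satisfies (c). Define the *new arrivals* and the *active words* by
$$I_y^n=S_y^n\setminus S_y^{n-1}\Sigma,\qquad U_y^n=I_y^n\cup W_y^{n-1}\Sigma.$$
Put $\tilde x=0$ on $I_y^n$, and $\tilde x(ua)=x_y^{n-1}(u)$ for $u\in S_y^{n-1}$ and $a\in\Sigma$. By (a) at time $n-1$ and Lemma 6, every matrix tuple satisfies
$$\sum_w\tilde x(w)A_w=\Big(\sum_ux_y^{n-1}(u)A_u\Big)\Big(\sum_aA_a\Big)=0.$$
So $\tilde x$ satisfies (a), again by Lemma 6.

Outside $U_y^n$, the values of $\tilde x$ are $\pm1$, and we set $x_y^n=\tilde x$ there. On $U_y^n$, let $x_y^n$ be the lexicographically least point of the polytope
$$\Big\{x\in[-1,1]^{U_y^n}:\sum_{w\in U_y^n}x(w)v(w)=z\Big\},\qquad z=\sum_{w\in U_y^n}\tilde x(w)v(w).\tag{5}$$
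This polytope is nonempty because it contains the restriction of $\tilde x$. Property (a) is preserved.

The chosen point is a vertex. So the vectors $v(w)$ with $|x_y^n(w)|<1$ are linearly independent, since a dependence would allow a small move in both directions. This proves (b).

Values $\pm1$ are inherited by extensions, so (c) holds at $y0$ and $y1$. This completes the induction. Note that $I_{y0}^n$ and $I_{y1}^n$ are exactly the sets of words in $U_y^n$ that receive the values $-1$ and $1$, respectively.

### Output length and fairness

Let $P\in\mathcal D_k$. By (a) and Lemmas 5 and 6, $\sum_wx_y^n(w)P(w)=0$. Hence
$$P(S_{y1}^n)\le\sum_{w\in S_y^n}\frac{1+x_y^n(w)}2P(w)=\frac12P(S_y^n),$$
and likewise for $y0$. By induction,
$$P(S_y^n)\le2^{-|y|}.\tag{6}$$
Applied to the uniform source, (6) shows that $S_y^n$ is empty when $|y|>n\log m$. So each $w\in\Sigma^n$ waits at exactly one node. Define $G(w)$ to be that node.

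A string $y$ is a prefix of $G(w)$ if and only if $w\in S_y^{|w|}$. By (c), $G$ is streaming. By (b), its restriction $G_N$ to $\Sigma^N$ satisfies
$$K(G_N)\le D_N(N\log m+1)\le k^2(N+1)^{d+1}\log m.$$
Lemma 7 gives the claimed bound on $\mathbb E|G(X^N)|$.

Suppose that $-\log P(X^N)/\log N\to\infty$ in probability. The tail bound in Lemma 7 shows that $|G(X^N)|\to\infty$ in probability. The length is nondecreasing, so the output is almost surely an infinite sequence $Y$.

Letting $n\to\infty$ in (6) gives $\Pr[Y_1\cdots Y_\ell=y]\le2^{-\ell}$ for every $y\in\{0,1\}^\ell$. These $2^\ell$ probabilities sum to one, so each equals $2^{-\ell}$. Thus the bits of $Y$ are exactly fair and independent.

### Running time

The sets $S_y^n$ are never listed. The root has no new arrivals, and the new arrivals at any other node are active at its parent. By (b),
$$|U_y^n|\le(|y|+1)\,mD_n.$$
Since $\tilde x$ satisfies (a),
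$$z=-\sum_{w\in S_y^n\setminus U_y^n}\tilde x(w)v(w).$$
So $z$ is an integer vector with entries of absolute value at most $(mk)^n$. In particular, denominators do not accumulate over time.

For $n\le N$ and $|y|\le N\log m$, the polytope (5) therefore has an integer description of size polynomial in $N$. Its vertices have polynomial bit length by Cramer's rule. Its lexicographically least point can be found in polynomial time by successive linear programs [21].

Given the lists $I_y^1,\dots,I_y^N$, we solve (5) for $n=1,\dots,N$ in turn. Computing $z$ from its definition in (5) needs only the values of $x_y^{n-1}$ on $W_y^{n-1}$. This produces the arrival lists of both children of $y$ in polynomial time.

To compute $G(w)$ for $w\in\Sigma^N$, start at the root. If some prefix of $w$ appears in an arrival list of a child of the current node, move to that child. Otherwise stop. At most $N\log m+1$ nodes are visited, so the total time is polynomial in $N$. ∎

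## 7. What remains open

Theorem 2 places the coefficient of $\log N$ between $d/4$ and $d+2$; I have not determined it. The algorithms are asymptotic. The loss per symbol in Theorem 1 decays slowly, and the degree of the polynomial in Theorem 3 grows with $d$. When the states are known to be observed, the extractors of [1, 6] have smaller loss. It remains open whether logarithmic loss for hidden sources can be achieved in polynomial time while also keeping uniformity conditional on the output length.
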